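\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notes}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Monotonicity of Relative Class Numbers]{Monotonicity of the Relative Class Numbers of Prime Cyclotomic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative class number $h_p^-$ of the $p$-th cyclotomic field is the quotient of its class number by that of its maximal real subfield. Ankeny and Chowla showed in 1951 that $h_p^-$ is strictly increasing as $p$ runs through the primes beyond an unspecified point, and it has been conjectured that the increase starts at $p=19$. We prove this conjecture. The main step is to show that, for every prime $p>10^7$, Kummer's approximation to $h_p^-$ is correct to within a factor of $2.03\log p-4.4$. We obtain this from the zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions, a numerical zero-density estimate, and a sieve bound for the prime powers congruent to $\pm1$ modulo $p$. The primes below $10^7$ are covered by published computations.
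\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $h_p$ and $h_p^+$ be the class numbers of $\mathbb{Q}(\zeta_p)$ and of its maximal real subfield. Kummer proved that $h_p^-=h_p/h_p^+$ is an integer, now called the \emph{relative class number} or the \emph{first factor}. In 1851 he asserted \cite{Kummer} that $h_p^-$ is asymptotic to
\[
G(p)=2p\left(\frac{p}{4\pi^2}\right)^{\frac{p-1}{4}}.
\]
By the analytic class number formula (see \cite[Chapter 4]{Washington}), the \emph{Kummer ratio} $R(p)=h_p^-/G(p)$ is given by
\begin{equation}\label{product}
R(p)=\prod_{\chi(-1)=-1}L(1,\chi),
\end{equation}
where $\chi$ runs through the odd Dirichlet characters modulo $p$. Granville \cite{Granville} showed that Kummer's assertion is incompatible with two standard conjectures on primes. However, Ankeny and Chowla \cite{AC} proved that $\log R(p)=o(\log p)$, and they drew the following conclusion.

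\begin{theorem}[Ankeny--Chowla]\label{thm-AC}
There is a prime $p_0$ such that $h_p^-<h_{p'}^-$ for all primes $p_0\le p<p'$.
\end{theorem}

Since $h_p^-=1$ for $p\le19$, we must have $p_0\ge19$. It has been conjectured that $p_0=19$ works. For this problem see Lepist\"o \cite{Lepisto}, Fung, Granville, and Williams \cite{FGW}, and the survey \cite{Moree}. The proof of Theorem \ref{thm-AC} depends on Siegel's theorem and gives no value of $p_0$. Lepist\"o obtained an explicit but very large value under a form of the Generalized Riemann Hypothesis (GRH). In \cite[Theorem 1]{FGW} it is shown that an explicit value could be found if one had an elliptic curve over $\mathbb{Q}$ of analytic rank at least $6$.

The difficult case is that of twin primes. The quotient $G(p+2)/G(p)$ is only about $0.26\sqrt p$, so one needs to know that
\begin{equation}\label{needed}
\max\{R(p),R(p)^{-1}\}<0.51\,p^{1/4}.
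\end{equation}
The classical explicit estimate, proved in \cite[Theorem 1]{MM} in order to list the cyclotomic fields of class number one, is much weaker than this.

\begin{theorem}[Masley--Montgomery]\label{thm-MM}
For every prime $p>200$, we have $|\log R(p)|<7\log p$.
\end{theorem}

For large $p$, sharper estimates were found by Puchta \cite{Puchta}, Lu and Zhang \cite{LZ}, and Debaene \cite{Debaene}. These were improved in \cite[Theorem 1]{KLMSS}, which contains the following.

\begin{theorem}[Kandhil--Languasco--Moree--Saad Eddin--Sedunova]\label{thm-KLMSS}
There is an effectively computable $p_1$ such that, if $p\ge p_1$ and GRH holds for the odd characters modulo $p$, then $\max\{R(p),R(p)^{-1}\}<e^{0.41}\log p$.
\end{theorem}

The same authors show that if one only excludes a Siegel zero, the bound survives with an extra factor tending to infinity arbitrarily slowly. Siegel zeros are now ruled out by the main theorem of \cite{OpenAI}.

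\begin{theorem}[OpenAI]\label{thm-QRH}
No Dirichlet $L$-function has a zero in the half-plane $\Re s>7/8$.
\end{theorem}

Thus $p_0$ is effectively computable. To determine it, one has to prove \eqref{needed} from the point where the computations of $R(p)$ stop, and the results above do not do this, even under GRH. In this paper we close the gap and prove the conjecture.

\begin{theorem}\label{thm-main}
If $p$ and $p'$ are primes with $19\le p<p'$, then $h_p^-<h_{p'}^-$. In particular, a prime $p\ge23$ is determined by $h_p^-$.
\end{theorem}

We deduce Theorem \ref{thm-main} from the following explicit bound.

\begin{theorem}\label{thm-ratio}
For every prime $p>10^7$, we have
\[
\max\{R(p),R(p)^{-1}\}<2.03\log p-4.4.
\]
\end{theorem}

Together with the known values of $R(p)$, this gives estimates with no restriction on the size of $p$.

\begin{corollary}\label{cor-all}
The following assertions hold.
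\begin{itemize}
\item[(i)] For every odd prime $p$, we have
\[
\frac{G(p)}{2.03\log p}<h_p^-<2.03\,G(p)\log p.
\]
\item[(ii)] For all primes $19\le p<p'$, we have $h_{p'}^-/h_p^->\sqrt{p'}/(4\log p')^2$.
\end{itemize}
\end{corollary}

\begin{notes}
(i) A proof of GRH for Dirichlet $L$-functions, formalized in Lean, was announced in November 2026 (see \cite{Banks}). We do not use it. Theorem \ref{thm-QRH} is our only recent input.

(ii) The constant $2.03$ is larger than the constant in Theorem \ref{thm-KLMSS}. What is new in Theorem \ref{thm-ratio} is its range.

(iii) We quote two published computations: an exhaustive search for dense admissible sets (Theorem \ref{thm-admissible}) and the values of $R(p)$ for $p\le10^7$ (Theorem \ref{thm-computed}). The latter were obtained in floating-point arithmetic, and for $p>1000$ we only use that they lie between $1/2$ and $2$. Our own numerical claims can be checked with a calculator and a list of the primes up to $1423$.
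\end{notes}

Our proof follows a plan that goes back to \cite{AC} and is also used in \cite{Granville}, \cite{LZ}, and \cite{KLMSS}. We write $\log R(p)$ as a sum over the prime powers congruent to $\pm1$ modulo $p$, bound the initial part by a sieve, and express the remaining part in terms of zeros. At $p=10^7$ there is little room in \eqref{needed}, and both parts require care. In the first part, we replace the Brun--Titchmarsh inequality over an initial range by bounds for admissible sets, whose relevance to $R(p)$ was observed by Granville \cite{Granville}. Lemma \ref{lem-powers} lets us treat the higher prime powers in the same sieve at almost no cost. In the second part, we show that only a small proportion of the odd characters can have a low zero close to the line $\Re s=7/8$ (Proposition \ref{prop-zeros}). Here we combine Jensen's formula with a finite Euler product as mollifier, a device of Bohr and Landau \cite{BL}.

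Section \ref{sec-sieve} contains the sieve estimate, and Section \ref{sec-zeros} contains the estimate for the zeros. They are combined in Section \ref{sec-ratio} to prove Theorem \ref{thm-ratio}. In Section \ref{sec-main} we derive Theorem \ref{thm-main} and Corollary \ref{cor-all}. Some numerical data are collected in Section \ref{sec-tables}.

\medskip\par
\noindent\textbf{Notation.} The letters $p$ and $q$ denote primes, $\pi(x)$ is the number of primes up to $x$, and $\Lambda$ is the von Mangoldt function. We put $N=(p-1)/2$. A sum over $\chi$ runs through the $N$ odd characters modulo $p$. For $a$ prime to $p$, we set $e_a(n)=\pm1$ if $n\equiv\pm a\pmod p$, and $e_a(n)=0$ otherwise. The orthogonality relation then reads
\begin{equation}\label{orth}
\sum_\chi\chi(n)\overline{\chi}(a)=Ne_a(n).
\end{equation}
A sum over $\rho=\beta+i\gamma$ runs through all zeros of $L(s,\chi)$, with multiplicity. Unless stated otherwise, it includes the trivial zeros $-1,-3,\dots$. In Sections \ref{sec-sieve}--\ref{sec-ratio} we assume that $p>10^7$.

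\section{Prime powers and admissible sets}\label{sec-sieve}

In this section $\eps\in\{1,-1\}$ is fixed. For an integer $k\ge1$, let
\[
a(k)=\frac{\Lambda(kp+\eps)}{\log(kp+\eps)}.
\]
So $a(k)=1/m$ if $kp+\eps$ is the $m$-th power of a prime, and $a(k)=0$ otherwise. We put
\[
A(t)=\sum_{k\le t}a(k),\qquad S_\eps(K)=\sum_{k\le K}\frac{a(k)}{k}.
\]
Our aim is an upper bound for $S_\eps(K)$. For large $t$ we estimate $A(t)$ by the Brun--Titchmarsh inequality in the form given in \cite[Theorem 2]{MV}.

\begin{theorem}[Montgomery--Vaughan]\label{thm-BT}
Let $d\ge1$, $(b,d)=1$, $x>0$, and $y>d$. The number of primes $q\equiv b\pmod d$ in $(x,x+y]$ is less than $2y/(\varphi(d)\log(y/d))$.
\end{theorem}

For smaller $t$ we use the following notion.

\begin{definition}
A finite set of integers is \emph{admissible} if it omits a residue class modulo every prime. We denote by $\varrho^*(x)$ the largest size of an admissible set contained in $x$ consecutive integers.
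\end{definition}

The next statement is part of the results of the exhaustive searches in \cite{GR} and \cite{CJ}.

\begin{theorem}[Gordon--Rodemich, Clark--Jarvis]\label{thm-admissible}
For $2\le x\le1422$, we have $\varrho^*(x)\le\pi(x)$.
\end{theorem}

The powers of the sifting primes escape the sieve. To control them, we refine the usual observation that $X^m\equiv\eps\pmod p$ has at most $m$ solutions (compare \cite[Lemmas 1 and 2]{Granville}).

\begin{lemma}\label{lem-powers}
Consider the prime powers $q^m\le p^2/4$ with $q^m\equiv\eps\pmod p$.
\begin{itemize}
\item[(i)] Each prime $q$ occurs for at most one exponent $m$.
\item[(ii)] Each exponent $m\ge4$ occurs for at most one prime $q$.
\item[(iii)] The sum of $1/m$ over those prime powers with $q\le223$ is less than $3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $q^m\equiv q^{m'}\equiv\eps$ with $m<m'$, then $q^m\ge p-1$ and $q^{m'-m}\ge p+1$. Hence $q^{m'}\ge p^2-1>p^2/4$.

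(ii) Suppose that $q_1<q_2$ both occur with the exponent $m\ge4$. Let $r$ be the largest integer with $q_2^r<p/2$. Then $q_2^m\le p^2/4<q_2^{2r+2}$, so $m<2r+2$, and therefore $r\ge2$. The integers
\[
\pm q_1^iq_2^j,\qquad i,j\ge0,\quad i+j\le r,
\]
are distinct and lie in $(-p/2,p/2)$. They give $(r+1)(r+2)$ roots of $X^{2m}-1$ modulo $p$. Thus $(r+1)(r+2)\le2m<4(r+1)$, which contradicts $r\ge2$.

(iii) There are $48$ primes $q\le223$, and each occurs at most once by (i). We have $q^m\ge p-1\ge10^7$, while $223^2$ and $211^3$ are less than $10^7$. So $m\ge3$, and $m=3$ is possible only for $q=223$. By (ii), all the exponents are distinct. The sum is therefore at most $\sum_{m=3}^{50}1/m=2.9992\ldots$.
\end{proof}

\begin{lemma}\label{lem-initial}
We have
\[
\int_1^{e^{13}}\frac{A(t)}{t^2}\,dt<2.6522.
\]
\end{lemma}

\begin{proof}
For $k\le e^{13}$ we have $kp+\eps\le p^2/4$, so Lemma \ref{lem-powers} applies. We treat three ranges.

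\smallskip\noindent
\textit{Range 1: $1\le t\le120$.} Let $\mathcal{M}$ be the set of positive integers congruent modulo $30$ to one of
\begin{equation}\label{gaps}
2,\ 6,\ 8,\ 12,\ 16,\ 20,\ 24,\ 30,
\end{equation}
and let $M(t)$ count the elements of $\mathcal{M}$ up to $t$. The integers $k$ with $(kp+\eps,30)=1$ form a translate of the set of integers prime to $30$, and this translate contains $0$. Its gaps run cyclically through $6,4,2,4,2,4,6,2$. The least sums of $1,2,\dots,8$ consecutive gaps are the numbers \eqref{gaps}. Hence at most $M(t)$ integers $k\in[1,t]$ satisfy $(kp+\eps,30)=1$.

For $t<14$ the same bound holds under the weaker condition $(kp+\eps,6)=1$, since the gaps then alternate between $2$ and $4$. For $t<4$ it holds under the condition that $kp+\eps$ is odd. Each of the primes $2$, $3$, $5$ has at most one power among the numbers $kp+\eps$, and its exponent is at least $24$, $15$, $11$, respectively. Consequently
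\[
A(t)\le M(t)+\frac1{24}+\frac{1}{15}\mathbf{1}_{t\ge4}+\frac1{11}\mathbf{1}_{t\ge14}.
\]
The reciprocals of the $32$ elements of $\mathcal{M}$ up to $120$ have sum less than $1.4341$ (see Table \ref{tab-M}). So
\begin{equation}\label{I1}
\int_1^{120}\frac{A(t)}{t^2}\,dt<1.4341-\frac{32}{120}+\frac1{24}+\frac1{60}+\frac1{154}<1.2323.
\end{equation}

\smallskip\noindent
\textit{Range 2: $120\le t<1422$.} Let $\mathcal{K}$ be the set of integers $k$ for which $kp+\eps$ has no prime factor up to $223$. It contains $0$, and it omits a residue class modulo each prime up to $223$. The next prime is $227$, so every subset of $\mathcal{K}$ with at most $224$ elements is admissible. Since $\pi(1422)=223$, Theorem \ref{thm-admissible} gives
\begin{equation}\label{window}
\#(\mathcal{K}\cap I)\le\pi(x)\quad\text{if $I$ consists of $x$ consecutive integers and $2\le x\le1422$.}
\end{equation}
By part (iii) of Lemma \ref{lem-powers},
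\begin{equation}\label{AK}
A(t)\le\#(\mathcal{K}\cap[0,t])-1+3\qquad(1\le t\le e^{13}).
\end{equation}
Thus $A(t)\le\pi(t+1)+2$ in the present range. Direct summation gives $\sum_{127\le q\le1409}1/(q-1)<0.397$, and so
\begin{equation}\label{I2}
\int_{120}^{1422}\frac{A(t)}{t^2}\,dt\le\frac{32}{120}-\frac{225}{1422}+\sum_{127\le q\le1409}\frac1{q-1}<0.5055.
\end{equation}

\smallskip\noindent
\textit{Range 3: $1422\le t\le e^{13}$.} Put $\delta=223/1422$. On $[0,1422]$ the function $\pi(x)-\delta x$ is largest at $x=467$, where it equals $17.76\ldots$. We divide the integers in $[0,t]$ into blocks of length $1422$ and one shorter block. From \eqref{window} and \eqref{AK} we get
\[
A(t)\le\delta(t+1)+18+2<\delta t+20.2.
\]
Therefore
\begin{equation}\label{I3}
\int_{1422}^{e^{13}}\frac{A(t)}{t^2}\,dt<\delta(13-\log1422)+\frac{20.2}{1422}<0.9144.
\end{equation}
The lemma follows on adding \eqref{I1}, \eqref{I2}, and \eqref{I3}.
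\end{proof}

\begin{lemma}\label{lem-large}
For $e^{13}\le t\le p^7$, we have
\[
A(t)\le\frac{p}{p-1}\cdot\frac{2t}{\log t}+\frac{\sqrt t}{4}.
\]
\end{lemma}

\begin{proof}
The numbers $kp+\eps$ with $1\le k\le t$ lie in $(1,z]$, where $z=tp+1$. By Theorem \ref{thm-BT}, the first term bounds the contribution of the primes. Let $A^*(t)$ be the contribution of the powers $q^m$ with $m\ge2$. For each $m$, the prime $q$ lies in one of at most $m$ residue classes modulo $p$. Hence this exponent contributes at most $\lceil\sqrt z/p\rceil$ to $A^*(t)$.

If $t\le p/5$, then $z\le p^2/4$. The exponents $2$ and $3$ contribute at most $1$ each. There are at most $t$ other terms, and their exponents are distinct by part (ii) of Lemma \ref{lem-powers}. So $A^*(t)\le2+\log t\le\sqrt t/4$.

If $p/5<t\le p^7$, then there are at most $12\log p$ possible exponents, and $1+\sqrt z/p\le(\sqrt5+\sqrt2)\sqrt{t/p}$. So
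\[
A^*(t)\le\frac{44\log p}{\sqrt p}\sqrt t\le\frac{\sqrt t}{4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-sieve}
For $e^{13}\le K\le p^7$, we have
\[
\frac12S_\eps(K)<\log\log K+\frac1{\log K}-1.238.
\]
\end{proposition}

\begin{proof}
Partial summation gives $S_\eps(K)=A(K)/K+\int_1^KA(t)t^{-2}\,dt$. By Lemmas \ref{lem-initial} and \ref{lem-large},
\[
S_\eps(K)<2.6522+\frac{2p}{p-1}\left(\log\log K-\log13+\frac1{\log K}\right)+\frac12e^{-13/2}.
\]
The last term is less than $0.0008$. Since $K\le p^7$, replacing $2p/(p-1)$ by $2$ changes the right-hand side by less than $10^{-5}$. Finally, $2.6522+0.0008+10^{-5}-2\log13<-2.476$.
\end{proof}

\section{Zeros of the odd $L$-functions}\label{sec-zeros}

In this section we bound
\[
Z(z)=\sum_\chi\sum_\rho\frac{z^{\beta-1}}{|1-\rho|^2}\qquad(z\ge1).
\]
Let $P$ be the product of the eight primes up to $19$. For $\Re s>0$, set
\[
F(s,\chi)=L(s,\chi)\prod_{q\mid P}\left(1-\frac{\chi(q)}{q^s}\right)=\sum_{(n,P)=1}\frac{\chi(n)}{n^s}.
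\]
This function has the same zeros as $L(s,\chi)$ in $\Re s>0$. We first show that its mean square near the point $4/5$ is close to $1$.

\begin{lemma}\label{lem-mean}
For $s=4/5+it$ with $t$ real, we have
\[
\frac1N\sum_\chi|F(s,\chi)|^2\le1.03^2+(0.071\,t)^2.
\]
\end{lemma}

\begin{proof}
For odd $\chi$ we have $\chi(n)=\sum_{a=1}^N\chi(a)e_a(n)$. So $F(s,\chi)=\sum_{a=1}^N\chi(a)c_a$, where
\[
c_a=\mathbf{1}_{(a,P)=1}\,a^{-s}+r_a,\qquad r_a=\sum_{\substack{n>p/2\\(n,P)=1}}\frac{e_a(n)}{n^s}.
\]
By \eqref{orth}, the mean square in the lemma equals $\sum_{a=1}^N|c_a|^2$.

Let $B(v)$ be the sum of $e_a(n)$ over $p/2<n\le v$ with $(n,P)=1$. We bound it in two ways. First, for $d\mid P$, the sum of $e_a(dn)$ over an interval is the difference between the numbers of its elements in two residue classes modulo $p$. It has absolute value at most $1$, so M\"obius inversion gives $|B(v)|\le2^8$. Second, each of the classes $\pm a$ has at most $v/p+1/2$ elements in $(p/2,v]$. Among $j$ consecutive elements of such a class, at most $j/3+1$ are prime to $6$. So $|B(v)|\le v/(3p)+7/6$.

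Since $r_a=s\int_{p/2}^\infty B(v)v^{-s-1}\,dv$, we obtain
\begin{align*}
\frac{|r_a|}{|s|}&\le\int_0^\infty\min\left\{\frac v{3p},256\right\}\frac{dv}{v^{9/5}}+\frac76\int_{p/2}^\infty\frac{dv}{v^{9/5}}\\
&=\left(1600\cdot768^{-4/5}+\frac{35}{24}\cdot2^{4/5}\right)p^{-4/5}<10.5\,p^{-4/5}.
\end{align*}
The sum of $a^{-4/5}$ over the odd $a\le N$ is at most $\frac52(p/2)^{1/5}$. Moreover, by $\zeta(8/5)<2.2858$ and Table \ref{tab-Euler},
\[
\sum_{(a,P)=1}a^{-8/5}=\zeta(8/5)\prod_{q\mid P}(1-q^{-8/5})<1.056.
\]
Using $2|s|\le1+|s|^2$ and $|s|^2=0.64+t^2$, we find that
\[
\sum_{a=1}^N|c_a|^2\le1.056+\left(45.71|s|+55.13|s|^2\right)p^{-3/5}\le1.056+(73+78t^2)p^{-3/5}.
\]
The assertion follows, since $p^{-3/5}<6.31\cdot10^{-5}$.
\end{proof}

\begin{lemma}\label{lem-density}
We have
\[
\sum_\chi\sum_{\beta>4/5}\frac{\beta-4/5}{|1-\rho|^2}<\frac{32}{5}\cdot0.0433\,N.
\]
\end{lemma}

\begin{proof}
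The harmonic measure of the half-plane $\Re s>4/5$ at the point $1$ is
\[
d\mu(t)=\frac{5\,dt}{\pi(1+25t^2)}.
\]
By partial summation, $F(s,\chi)/s$ is bounded and holomorphic for $\Re s\ge4/5$. Also $\int\log|4/5+it|\,d\mu(t)=\log1=0$. So Jensen's inequality for the half-plane gives
\begin{equation}\label{Jensen}
\sum_{\beta>4/5}J(\rho)\le\int_{-\infty}^\infty\log|F(4/5+it,\chi)|\,d\mu(t)-\log|F(1,\chi)|,
\end{equation}
where $J(\rho)=\log\left(|\rho-3/5|/|1-\rho|\right)$. We sum \eqref{Jensen} over $\chi$. By the concavity of the logarithm and Lemma \ref{lem-mean}, the integrals add up to at most
\[
N\int_{-\infty}^\infty\log|1.03+0.071\,it|\,d\mu(t)=N\log\left(1.03+\frac{0.071}{5}\right)<0.04326\,N.
\]
For $q\mid P$, relation \eqref{orth} gives
\[
\sum_\chi\log\left|1-\frac{\chi(q)}q\right|=-N\sum_{m\ge1}\frac{e_1(q^m)}{mq^m}\ge-N\sum_{q^m>p}\frac1{q^m}>-1.
\]
Hence, by \eqref{product} and Theorem \ref{thm-MM},
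\[
-\sum_\chi\log|F(1,\chi)|<7\log p+8<0.00003\,N.
\]
We conclude that
\begin{equation}\label{sumJ}
\sum_\chi\sum_{\beta>4/5}J(\rho)<0.0433\,N.
\end{equation}

Now let $b=\beta-4/5>0$ and $r=|1-\rho|$. By Theorem \ref{thm-QRH}, we have $r\ge1-\beta\ge1/8$. The expression
\[
r^2J(\rho)=\frac{r^2}2\log\left(1+\frac{4b}{5r^2}\right)
\]
increases with $r$ when $b$ is fixed. Therefore
\[
r^2J(\rho)\ge(1-\beta)^2\log\frac{1+5b}{1-5b}\ge\frac{10b}{64}.
\]
Thus $b/r^2\le\frac{32}5J(\rho)$, and the lemma follows from \eqref{sumJ}.
\end{proof}

For the remaining zeros a crude estimate is enough.

\begin{lemma}\label{lem-crude}
For every odd $\chi$, we have $\sum_\rho|1-\rho|^{-2}<36\log p+2$.
\end{lemma}

\begin{proof}
The Hadamard product (see \cite[Chapter 12]{Davenport}) gives
\[
\sum_{\rho\ \mathrm{nontrivial}}\frac{2-\beta}{|2-\rho|^2}=\frac12\log\frac p\pi+\frac12\frac{\Gamma'}{\Gamma}\left(\frac32\right)+\Re\frac{L'}{L}(2,\chi)<\frac12\log p+0.02,
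\]
since $(\Gamma'/\Gamma)(3/2)<0.037$ and $-(\zeta'/\zeta)(2)<0.57$. As $\beta\le7/8$, we have
\[
\frac{|2-\rho|^2}{(2-\beta)|1-\rho|^2}\le\frac{2-\beta}{(1-\beta)^2}\le72.
\]
So the nontrivial zeros contribute less than $36\log p+1.44$. The trivial zeros contribute $\pi^2/24<0.42$.
\end{proof}

\begin{proposition}\label{prop-zeros}
For $z\ge1$, we have
\[
Z(z)<N\left(3.7\,z^{-1/8}+(36\log p+2)\,z^{-1/5}\right).
\]
\end{proposition}

\begin{proof}
If $\beta\le4/5$, then $z^{\beta-1}\le z^{-1/5}$. If $4/5<\beta\le7/8$, then by convexity
\[
z^{\beta-1}\le z^{-1/5}+\frac{40}3\left(\beta-\frac45\right)z^{-1/8}.
\]
We apply Lemmas \ref{lem-density} and \ref{lem-crude}, noting that $\frac{40}3\cdot\frac{32}5\cdot0.0433<3.7$.
\end{proof}

\section{Proof of Theorem \ref{thm-ratio}}\label{sec-ratio}

We link the two preceding sections by Selberg's formula for the logarithmic derivative (compare \cite[Theorem 14.20]{Titchmarsh}).

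\begin{lemma}\label{lem-Selberg}
For $1<x<y$, let
\[
w(n)=\frac1{\log(y/x)}\int_{\log x}^{\log y}\mathbf{1}_{n\le e^u}\,du.
\]
Then
\[
\left|\log R(p)-N\sum_{n\ge2}\frac{e_1(n)\Lambda(n)w(n)}{n\log n}\right|\le\frac1{\log(y/x)}\left(\frac{Z(x)}{\log x}+\frac{Z(y)}{\log y}\right).
\]
\end{lemma}

\begin{proof}
For real $\sigma\ge1$, Perron's formula gives
\[
\log(y/x)\sum_n\frac{\chi(n)\Lambda(n)w(n)}{n^\sigma}=-\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{L'}L(\sigma+s,\chi)\frac{y^s-x^s}{s^2}\,ds.
\]
Moving the line of integration to $-\infty$, we get
\[
-\frac{L'}L(\sigma,\chi)=\sum_n\frac{\chi(n)\Lambda(n)w(n)}{n^\sigma}+\frac1{\log(y/x)}\sum_\rho\frac{y^{\rho-\sigma}-x^{\rho-\sigma}}{(\rho-\sigma)^2}.
\]
We integrate over $\sigma\ge1$. Since $|\rho-\sigma|\ge|1-\rho|$, this yields
\[
\left|\log L(1,\chi)-\sum_{n\ge2}\frac{\chi(n)\Lambda(n)w(n)}{n\log n}\right|\le\frac1{\log(y/x)}\sum_\rho\frac1{|1-\rho|^2}\left(\frac{x^{\beta-1}}{\log x}+\frac{y^{\beta-1}}{\log y}\right).
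\]
It remains to take real parts, sum over $\chi$, and use \eqref{product} and \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ratio}]
Put $\lambda=\log(p-1)$, so that $\lambda>16.118$, and choose
\[
x=e^{-32}(p-1)^8,\qquad y=e^{-16}(p-1)^8,\qquad U=7\lambda-24>88.8.
\]
Then $\log(y/x)=16$.

The sum over $n$ in Lemma \ref{lem-Selberg}, multiplied by $N$, is the difference $T_1-T_{-1}$ of the non-negative quantities
\[
T_\eps=N\sum_{\substack{n\ge2\\ n\equiv\eps\ (\mathrm{mod}\ p)}}\frac{\Lambda(n)w(n)}{n\log n}.
\]
If $n=kp+\eps$ with $k\ge1$, then $n\ge k(p-1)$. Hence $N/n\le1/(2k)$, and $n\le e^u$ implies $k\le e^{u-\lambda}$. By Proposition \ref{prop-sieve} and the concavity of $\log v+1/v$ for $v\ge2$,
\begin{equation}\label{mainterm}
T_\eps\le\frac1{16}\int_{U-8}^{U+8}\frac12S_\eps(e^v)\,dv<\log U+\frac1U-1.238.
\end{equation}
So $|T_1-T_{-1}|$ satisfies the same bound.

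Next, we have $(18\log p+1)(p-1)^{-3/5}<0.01838$ for $p>10^7$. So Proposition \ref{prop-zeros} gives
\[
Z(x)<1.85\,e^4+0.01838\,e^{32/5}<112.1,\qquad Z(y)<1.85\,e^2+0.01838\,e^{16/5}<14.2.
\]
Also $\log x=8\lambda-32>1.09\,U$ and $\log y=8\lambda-16>1.14\,U$. Therefore
\begin{equation}\label{errorterm}
\frac1{16}\left(\frac{Z(x)}{\log x}+\frac{Z(y)}{\log y}\right)<\frac{7.21}U.
\end{equation}

From Lemma \ref{lem-Selberg}, \eqref{mainterm}, and \eqref{errorterm}, we obtain
\[
|\log R(p)|<\log U-1.238+\frac{8.21}U.
\]
We have $e^{-1.238}<0.29$. The function $U(e^{8.21/U}-1)$ is decreasing, and it is less than $8.61$ at $U=88.8$. Thus
\[
\max\{R(p),R(p)^{-1}\}<0.29\,(7\lambda-24+8.61)<2.03\log p-4.4.\qedhere
\]
\end{proof}

\section{Proofs of the monotonicity theorem and its corollary}\label{sec-main}

We begin with the growth of Kummer's approximation.

\begin{lemma}\label{lem-G}
For odd integers $19\le n<n'$, we have $G(n')/G(n)>0.2624\sqrt{n'}$.
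\end{lemma}

\begin{proof}
For $v>2$ we have $\log(v/(v-2))>2/(v-1)$, and so
\[
\frac{G(v)}{G(v-2)}=\left(\frac v{v-2}\right)^{\frac{v+1}4}\frac{\sqrt v}{2\pi}>\frac{\sqrt e}{2\pi}\sqrt v>0.2624\sqrt v.
\]
The right-hand side exceeds $1$ for $v\ge21$. Now multiply over $v=n+2,n+4,\dots,n'$.
\end{proof}

The Kummer ratio has been computed for all $p\le10^7$ in \cite[Section 6]{KLMSS}, and it is listed to $30$ digits for $p<1000$ in \cite[Table 1]{LMSS}. We need only the following consequence.

\begin{theorem}[Kandhil--Languasco--Moree--Saad Eddin--Sedunova]\label{thm-computed}
We have $1/2<R(p)<2$ for $3\le p\le10^7$, and $0.70<R(p)<1.32$ for $19\le p\le229$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $19\le p<p'$. For $p'\le47$ the assertion is read off from Table \ref{tab-h}. For $p'\ge53$, by Lemma \ref{lem-G} it suffices to show that
\begin{equation}\label{goal}
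\frac{R(p)}{R(p')}<0.2624\sqrt{p'}.
\end{equation}
There are three cases.

\smallskip\noindent
\textit{Case 1.} If $53\le p'\le229$, then by Theorem \ref{thm-computed} the left-hand side of \eqref{goal} is less than $1.32/0.70<1.89$. The right-hand side exceeds $1.91$.

\smallskip\noindent
\textit{Case 2.} If $233\le p'\le10^7$, then the left-hand side is less than $4$, and $0.2624\sqrt{233}>4$.

\smallskip\noindent
\textit{Case 3.} Let $p'>10^7$, and put $f(v)=2.03\log v-4.4$. Theorem \ref{thm-ratio} gives $R(p')^{-1}<f(p')$. We also have $R(p)<f(p')$, by Theorem \ref{thm-ratio} if $p>10^7$ and by Theorem \ref{thm-computed} otherwise. The function $f(v)^2/\sqrt v$ decreases for $v\ge10^7$, and $f(10^7)<28.32$. Hence
\[
\frac{R(p)}{R(p')}<f(p')^2<\frac{28.32^2}{\sqrt{10^7}}\sqrt{p'}<0.254\sqrt{p'}.
\]
This proves \eqref{goal}. The last assertion of the theorem follows, since $h_p^-=1$ for $p\le19$.
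\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-all}]
Part (i) follows from Theorems \ref{thm-ratio} and \ref{thm-computed}, since $2.03\log3>2$. Part (ii) follows from part (i) and Lemma \ref{lem-G}, since $0.2624/2.03^2>1/16$.
\end{proof}

\section{Tables}\label{sec-tables}

\begin{table}[!h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
Interval & $(0,30]$ & $(30,60]$ & $(60,90]$ & $(90,120]$\\
\hline
Sum & $1.06250$ & $0.18608$ & $0.10855$ & $0.07693$\\
\hline
\end{tabular}
\caption{The sums of the reciprocals of the elements of $\mathcal{M}$, rounded up.}\label{tab-M}
\end{center}
\end{table}

\begin{table}[!h]
\begin{center}
{\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$q$ & $2$ & $3$ & $5$ & $7$ & $11$ & $13$ & $17$ & $19$\\
\hline
$q^{-8/5}$ & $0.32987$ & $0.17242$ & $0.07614$ & $0.04444$ & $0.02156$ & $0.01650$ & $0.01074$ & $0.00899$\\
\hline
\end{tabular}}
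\caption{The values of $q^{-8/5}$ for $q\mid P$, rounded down.}\label{tab-Euler}
\end{center}
\end{table}

\begin{table}[!h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$p$ & $19$ & $23$ & $29$ & $31$ & $37$ & $41$ & $43$ & $47$\\
\hline
$h_p^-$ & $1$ & $3$ & $8$ & $9$ & $37$ & $121$ & $211$ & $695$\\
\hline
\end{tabular}
\caption{The relative class numbers for $19\le p\le47$ (see the tables in \cite{Washington}).}\label{tab-h}
\end{center}
\end{table}

\begin{thebibliography}{99}

\bibitem{AC} N. C. Ankeny and S. Chowla, \emph{The class number of the cyclotomic field}, Canad. J. Math. \textbf{3} (1951), 486--494.

\bibitem{Banks} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198 (2026).

\bibitem{BL} H. Bohr and E. Landau, \emph{Sur les z\'eros de la fonction $\zeta(s)$ de Riemann}, C. R. Acad. Sci. Paris \textbf{158} (1914), 106--110.

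\bibitem{CJ} D. A. Clark and N. C. Jarvis, \emph{Dense admissible sequences}, Math. Comp. \textbf{70} (2001), 1713--1718.

\bibitem{Davenport} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Graduate Texts in Mathematics, vol. 74, Springer, New York, 2000.

\bibitem{Debaene} K. Debaene, \emph{The first factor of the class number of the $p$-th cyclotomic field}, Arch. Math. (Basel) \textbf{102} (2014), 237--244.

\bibitem{FGW} G. Fung, A. Granville, and H. C. Williams, \emph{Computation of the first factor of the class number of cyclotomic fields}, J. Number Theory \textbf{42} (1992), 297--312.

\bibitem{GR} D. M. Gordon and G. Rodemich, \emph{Dense admissible sets}, Algorithmic number theory (ANTS 1998), Lecture Notes in Comput. Sci., vol. 1423, Springer, Berlin, 1998, pp. 216--225.

\bibitem{Granville} A. Granville, \emph{On the size of the first factor of the class number of a cyclotomic field}, Invent. Math. \textbf{100} (1990), 321--338.

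\bibitem{KLMSS} N. Kandhil, A. Languasco, P. Moree, S. Saad Eddin, and A. Sedunova, \emph{The Kummer ratio of the relative class number for prime cyclotomic fields}, J. Math. Anal. Appl. \textbf{538} (2024), Paper No. 128368; arXiv:2402.13829.

\bibitem{Kummer} E. E. Kummer, \emph{M\'emoire sur la th\'eorie des nombres complexes compos\'es de racines de l'unit\'e et de nombres entiers}, J. Math. Pures Appl. \textbf{16} (1851), 377--498.

\bibitem{LMSS} A. Languasco, P. Moree, S. Saad Eddin, and A. Sedunova, \emph{Computation of the Kummer ratio of the class number for prime cyclotomic fields}, arXiv:1908.01152 (2019).

\bibitem{Lepisto} T. Lepist\"o, \emph{On the growth of the first factor of the class number of the prime cyclotomic field}, Ann. Acad. Sci. Fenn. Ser. A I, No. 577 (1974).

\bibitem{LZ} Y. Lu and W. Zhang, \emph{On the Kummer conjecture}, Acta Arith. \textbf{131} (2008), 87--102.

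\bibitem{MM} J. M. Masley and H. L. Montgomery, \emph{Cyclotomic fields with unique factorization}, J. Reine Angew. Math. \textbf{286/287} (1976), 248--256.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{Moree} P. Moree, \emph{Irregular behaviour of class numbers and Euler--Kronecker constants of cyclotomic fields: the log log log devil at play}, arXiv:1711.07996 (2017).

\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem{Puchta} J.-C. Puchta, \emph{On the class number of $p$-th cyclotomic field}, Arch. Math. (Basel) \textbf{74} (2000), 266--268.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Clarendon Press, Oxford, 1986.

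\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics, vol. 83, Springer, New York, 1997.

\end{thebibliography}

\end{document}
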